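\documentclass[10pt,a4paper]{amsart}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{notations}[theorem]{Notations}
\newtheorem{conjecture}{Conjecture}

\newcommand{\ic}{\mathcal{I}}
\newcommand{\oc}{\mathcal{O}}
\newcommand{\lc}{\mathcal{L}}
\newcommand{\Ps}{\mathbb{P}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\van}{\mathrm{van}}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Monodromy of hypersurfaces via the diagonal]
{Monodromy of hypersurfaces with a base locus, via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Di Gennaro and Franco on the
irreducibility of the monodromy of the smooth hypersurfaces containing a fixed
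subscheme. The proof takes place on the square $X\times X$ of the hypersurface.
Away from the base locus, an invariant class of middle degree on $X\times X$ is
an ambient class plus a multiple of the diagonal. This forces equivariant
projectors to be scalar. No pencils, vanishing cycles or degenerations are
needed, and the argument applies to every linear system which has a smooth
member and separates points off its base locus.

\bigskip\noindent
R\'ESUM\'E. Nous donnons une preuve courte du th\'eor\`eme de Di Gennaro et
Franco sur l'irr\'eductibilit\'e de la monodromie des hypersurfaces lisses
contenant un sous-sch\'ema fix\'e. Hors du lieu de base, une classe invariante
de degr\'e m\'edian sur le carr\'e de l'hypersurface est somme d'une classe
ambiante et d'un multiple de la diagonale. Les projecteurs \'equivariants sont
donc scalaires. L'argument vaut pour tout syst\`eme lin\'eaire ayant un membre
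lisse et s\'eparant les points hors de son lieu de base.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to give a simpler proof of the main result of
\cite{DGF}.

Consider a smooth irreducible complex projective variety $Y\subseteq\Ps^n$ of
dimension $m+1$, a closed subscheme $Z\subset Y$, and an integer $\delta>0$ for
which $\ic_{Z,Y}(\delta)$ is globally generated. Write $Z_{\{j\}}$ for the set of
points where the Zariski tangent space of $Z$ has dimension $j$. The standing
hypothesis in \cite{OS} and \cite{DGF} is that every nonempty $Z_{\{j\}}$
satisfies
\begin{equation}\label{strata}
\dim Z_{\{j\}}+j\leq m.
\end{equation}
For any given $d>\delta$, this holds if and only if $Z$ lies on a smooth divisor
$X\in|H^0(Y,\oc_Y(d))|$ (\cite{OS}, Theorems 1.2 and 1.4).

For such an $X$, let $H^m(X;\bQ)^{\van}$ be the orthogonal complement of the
image of $H^m(Y;\bQ)$. Let $H^m(X;\bQ)^{\van}_{\perp Z}$ consist of those
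classes in $H^m(X;\bQ)^{\van}$ which are also orthogonal to the cycle classes of
the $(m/2)$-dimensional components of $Z$, if there are any. As in \cite{OS} and
\cite{DGF}, an irreducible representation is allowed to be zero.

\begin{conjecture}[Otwinowska--Saito; proved in \cite{DGF}]\label{conj}
If $d\geq\delta+1$, the monodromy group of the smooth members of
$|H^0(Y,\ic_{Z,Y}(d))|$ acts irreducibly on $H^m(X;\bQ)^{\van}_{\perp Z}$.
\end{conjecture}

The statement goes back to Otwinowska \cite{O}, who obtained it for large $d$.
Voisin settled the case of smooth $Z$ (\cite{OS}, 1.6). Using semistable
degenerations, Otwinowska and Saito reached $d\geq\delta+2$, and also
$d=\delta+1$ under a hypothesis on holomorphic forms (\cite{OS}, Theorem 0.4).
Di Gennaro and Franco \cite{DGF} proved the general case in two stages. An
induction on $m$, based on intersection cohomology, replaces $Z$ by a complete
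intersection of codimension two. That case is then handled by extending the
theory of vanishing cycles to varieties with isolated singularities, through a
study of Milnor fibrations in families.

The proof given here needs neither stage, and involves no analysis of
singularities. Say that a space of sections $V$ \emph{separates the points} of a
set $U$ if, for all $x\neq y$ in $U$, some $f\in V$ has $f(x)\neq0$ and
$f(y)=0$. We will obtain Conjecture \ref{conj} as a special case of the
following:

\begin{theorem}\label{main}
Let $\lc$ be a line bundle on $Y$, and let $V\subseteq H^0(Y,\lc)$ be a subspace
separating the points of a nonempty Zariski open set $U\subseteq Y$. Let
$X\in|V|$ be smooth, and suppose that the set $S:=X\setminus U$ lies on every
member of $|V|$. Then the monodromy group of the smooth members of $|V|$ acts
irreducibly on
$$
K(X,S):=\Ker\bigl(H^m(X;\bQ)\to H^{m+2}(Y;\bQ)\oplus H^m(S;\bQ)\bigr),
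$$
where the two components of the map are the Gysin map and the restriction.
\end{theorem}

The complete intersection case (\cite{DGF}, Theorem 1.1) is another special
case, and the divisor of lower degree no longer has to be smooth:

\begin{corollary}\label{ci}
Let $1\leq k<d$, and let $W=G\cap X$ be the complete intersection of a divisor
$G\in|H^0(Y,\oc_Y(k))|$ and a smooth divisor $X\in|H^0(Y,\oc_Y(d))|$. Let
$H^m(X;\bQ)^{\van}_{\perp W}$ be the part of $H^m(X;\bQ)^{\van}$ orthogonal to
the image of $H_m(W;\bQ)$. Then the monodromy group of the smooth members of
$|H^0(Y,\ic_{W,Y}(d))|$ acts irreducibly on $H^m(X;\bQ)^{\van}_{\perp W}$.
\end{corollary}

The idea is to regard a projector onto a subrepresentation as an invariant class
on $X\times X$. The equations vanishing at two distinct points of $U$ form a
vector bundle over the space of such pairs. It follows that, over $U\times U$,
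an invariant class can differ from a class of $Y\times Y$ only along the
diagonal, and the diagonal acts as the identity. Apart from basic topology, we
use resolution of singularities and Deligne's theorems on invariant cycles and
on semisimplicity. All three are also used in \cite{DGF}.

Several of the ideas have earlier sources. For very ample systems, Voisin
\cite{V1}, \cite{V2} used the bundle structure of the fibre square of the
universal family to write algebraic cycles as a multiple of the diagonal plus an
ambient cycle (see \cite{V2}, Section 1). Theorem \ref{diagonal} below is a
cohomological version of her computation which allows a base locus. Deducing
irreducibility from separation of points is the geometric counterpart of Katz's
second moment method over finite fields (\cite{Katz}, Chapter 1; compare also
the Radon transform approach of \cite{Br}). Semisimplicity already serves in
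\cite{OS} to reduce irreducibility to indecomposability. Finally, pushing an
extended class down to the ambient variety and comparing on an open set is done,
for classes on $X$, in Section 4 of \cite{DGF}.

Section 2 derives Conjecture \ref{conj} and Corollary \ref{ci} from Theorem
\ref{main}. Section 3 describes the invariant classes on $X\times X$, and
Section 4 proves Theorem \ref{main}.

\section{Proof of Conjecture \ref{conj} and Corollary \ref{ci} from Theorem \ref{main}}

\begin{remark}\label{dictionary}
(i) By the projection formula and Poincar\'e duality on $Y$, the space
$H^m(X;\bQ)^{\van}$ is the kernel of the Gysin map. Moreover, a class of
$H^m(X;\bQ)$ restricts to zero on $S$ exactly when it is orthogonal to the image
of $H_m(S;\bQ)$ in $H_m(X;\bQ)\cong H^m(X;\bQ)$. So $K(X,S)$ is the part of
$H^m(X;\bQ)^{\van}$ orthogonal to this image.

(ii) Consequently, the quotient of $H^m(X;\bQ)$ by the images of $H^m(Y;\bQ)$
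and $H_m(S;\bQ)$ is dual to $K(X,S)$. All our irreducibility statements
therefore hold for this quotient as well.
\end{remark}

\begin{proof}[Proof of Conjecture \ref{conj}]
Take $V=H^0(Y,\ic_{Z,Y}(d))$ and $U=Y\setminus Z$, so that $S$ is the support of
$Z$. Given $x\neq y$ in $U$, choose $g\in H^0(Y,\ic_{Z,Y}(\delta))$ with
$g(x)\neq0$, and a form $h$ of degree $d-\delta\geq1$ with $h(x)\neq 0$ and
$h(y)=0$. The section $gh\in V$ separates $x$ from $y$. Thus Theorem \ref{main}
applies.

On a dense open subset of a component of $Z$ of maximal dimension, the tangent
space has constant dimension $j\geq\dim Z$. Hence (\ref{strata}) gives
$2\dim Z\leq m$, and $H_m(Z;\bQ)$ is spanned by the classes of the
$(m/2)$-dimensional components. By Remark \ref{dictionary},
$K(X,S)=H^m(X;\bQ)^{\van}_{\perp Z}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{ci}]
Take $V=H^0(Y,\ic_{W,Y}(d))$ and $U=Y\setminus G$, so that $S$ is the support of
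$W$. If $g$ is an equation of $G$, the sections $gh\in V$ with $\deg h=d-k$
separate the points of $U$. Apply Theorem \ref{main} and Remark
\ref{dictionary}.
\end{proof}

\section{A Diagonal Theorem}

From now on $V$, $U$ and $X$ are as in Theorem \ref{main}, and homology and
cohomology have rational coefficients. Let $B\subset V$ be the Zariski open set
of nonzero sections $f$ whose divisor $X_f$ is smooth. Fix $f_0\in B$ with
$X=X_{f_0}$, and put $\Gamma:=\pi_1(B,f_0)$. As $B$ is a $\bC^*$-bundle over the
space of smooth members of $|V|$, the monodromy group is the image of $\Gamma$.
The group $\Gamma$ acts diagonally on $H^*(X\times X)=H^*(X)\otimes H^*(X)$. Put
$X^\circ:=X\cap U$, and let $\Delta$ be the diagonal of $X^\circ\times X^\circ$.

\begin{theorem}\label{diagonal}
For every $\Gamma$-invariant class $\gamma\in H^{2m}(X\times X)$ there are
$\eta\in H^{2m}(Y\times Y)$ and $c\in\bQ$ such that
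$$
\gamma|_{X^\circ\times X^\circ}=\eta|_{X^\circ\times X^\circ}+c\,[\Delta].
$$
\end{theorem}

We first state the two theorems of Deligne needed in this section and the next.
Let $T\to B$ be a smooth projective morphism, with fibre $F$ over $f_0$.

\smallskip
\begin{itemize}
\item[(D1)] (\cite{De}, Th\'eor\`eme 4.1.1.) If $T$ is Zariski open in a smooth
projective variety $\overline T$, not necessarily connected, then every
$\Gamma$-invariant class in $H^r(F)$ is the restriction of a class in
$H^r(\overline T)$.
\item[(D2)] (\cite{De}, Th\'eor\`eme 4.2.6.) Every $\Gamma$-stable subspace of
$H^r(F)$ has a $\Gamma$-stable complement.
\end{itemize}

\begin{notations}
(i) Put $\Omega:=\{(x,y)\in U\times U: x\neq y\}$, and consider the scheme
$$
I:=\{(x,y,f)\in Y\times Y\times V: f(x)=f(y)=0\},
$$
with its projections $p:I\to Y\times Y$ and $q:I\to V$.

(ii) The open set $P:=q^{-1}(B)$ is smooth and projective over $B$, with fibres
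$X_f\times X_f$.

(iii) The open set $E:=p^{-1}(\Omega)$ is a vector bundle over $\Omega$. Indeed,
since $V$ separates the points of $U$, evaluation at $x$ and $y$ has rank two on
$V$ for every $(x,y)\in\Omega$. Denote by $s:\Omega\to E$ the zero section.

(iv) By (ii) and (iii), the open set $M:=P\cup E$ of $I$ is smooth and
quasi-projective. By resolution of singularities it has a smooth projective
compactification $\overline M$.
\end{notations}

\begin{proof}[Proof of Theorem \ref{diagonal}]
By (D1), applied to $P\subseteq\overline M$, the class $\gamma$ is the
restriction of a class $\xi\in H^{2m}(\overline M)$.

View $s$ as a rational map from $Y\times Y$ to $\overline M$, and resolve its
indeterminacy. This gives a smooth projective variety $R$, a birational morphism
$\sigma:R\to Y\times Y$ which is an isomorphism over $\Omega$, and a morphism
$\tau:R\to\overline M$ extending $s\circ\sigma$. Define
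$$
\eta:=\sigma_*\tau^*\xi\in H^{2m}(Y\times Y).
$$
The Gysin map $\sigma_*$ commutes with restriction to open sets, so
$\eta|_\Omega=s^*\xi$. Since $E$ is a vector bundle, $s\circ p$ is homotopic to
the identity of $E$. Therefore
\begin{equation}\label{onE}
(\xi-p^*\eta)|_E=0.
\end{equation}

Now put $P^\circ:=P\cap p^{-1}(U\times U)$. The part of $P^\circ$ lying outside
$E$ is the relative diagonal
$$
D:=\{(x,x,f): x\in U,\ f\in B,\ f(x)=0\}.
$$
It is closed of codimension $m$ in $P^\circ$, and smooth over $B$. As $V$ has no
base points in $U$, the set $\{(x,f)\in U\times V: f(x)=0\}$ is a vector bundle
over $U$, hence irreducible. Being Zariski open in this bundle, $D$ is
connected. By (\ref{onE}) and the Gysin exact sequence
$$
H^0(D)\to H^{2m}(P^\circ)\to H^{2m}(P^\circ\setminus D),
$$
we get $(\xi-p^*\eta)|_{P^\circ}=c\,[D]$ for some $c\in\bQ$. Restrict this
equality to the fibre $X^\circ\times X^\circ$ over $f_0$. Since $D$ is smooth
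over $B$, it meets this fibre transversally, along $\Delta$. So $[D]$ restricts
to $[\Delta]$, and the theorem follows.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection{The set-up}
Identify $H^m(X)$ with $H:=H_m(X)$ by Poincar\'e duality. The intersection form
$a\cdot b$ on $H$ is nondegenerate and $\Gamma$-invariant. Let $i:X\to Y$ be the
inclusion, and put $N:=\im(H_m(S)\to H)$. Then $K(X,S)$ becomes
$$
K:=N^\perp\cap\Ker\bigl(i_*:H\to H_m(Y)\bigr).
$$
Since $S\subseteq X_f\subseteq Y$ for all $f\in B$, the maps
$H_m(S)\to H\to H_m(Y)$ are equivariant, with trivial action on the two outer
terms. Hence $\Gamma$ fixes $N$ pointwise, and $K$ is $\Gamma$-stable.

The duality $H_m(X,X^\circ)\cong H^m(S)$ identifies the map
$H\to H_m(X,X^\circ)$ with the restriction $H^m(X)\to H^m(S)$, whose kernel is
$N^\perp$. So the exact sequence of the pair $(X,X^\circ)$ gives
\begin{equation}\label{move}
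N^\perp=\im\bigl(H_m(X^\circ)\to H\bigr).
\end{equation}

\begin{lemma}\label{forms}
For every $\Gamma$-invariant bilinear form $\beta$ on $H$ there is $c\in\bQ$
such that
$$
\beta(a,b)=c\,(a\cdot b)\qquad\text{for all } a\in K,\ b\in N^\perp.
$$
\end{lemma}

\begin{proof}
By the K\"unneth formula there is an invariant class
$\gamma\in H^m(X)\otimes H^m(X)\subseteq H^{2m}(X\times X)$ with
$\langle\gamma,a\times b\rangle=\beta(a,b)$ for all $a,b\in H$. Take $\eta$ and
$c$ as in Theorem \ref{diagonal}. By (\ref{move}), classes $a\in K$ and
$b\in N^\perp$ lift to $a^\circ,b^\circ\in H_m(X^\circ)$. Evaluating on
$a^\circ\times b^\circ$, we find
$$
\beta(a,b)=\langle\eta,i_*a\times i_*b\rangle
+c\,\langle[\Delta],a^\circ\times b^\circ\rangle.
$$
The first term vanishes because $i_*a=0$. The second is $c\,(a\cdot b)$, up to a
sign which depends only on $m$ and which we absorb in $c$.
\end{proof}

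\subsection{The proof}
We apply Lemma \ref{forms} to two forms, both supplied by (D2).

\begin{proof}[Proof of Theorem \ref{main}]
First we show that $K\cap N=0$. Suppose $0\neq a\in K\cap N$. Then $a$ is fixed
by $\Gamma$, so by (D2) there is an invariant linear form $\lambda$ on $H$ with
$\lambda(a)=1$. Lemma \ref{forms}, with $\beta=\lambda\otimes\lambda$ and $b=a$,
gives $1=c\,(a\cdot a)$. But $a\cdot a=0$ because $a\in N\cap N^\perp$, a
contradiction.

Now let $K'\subseteq K$ be a $\Gamma$-stable subspace. By (D2) there is an
equivariant projector $e:H\to H$ with image $K'$. Lemma \ref{forms}, with
$\beta(a,b)=e(a)\cdot b$, gives a constant $c$ such that
$$
e(a)-ca\in(N^\perp)^\perp=N\qquad\text{for all } a\in K.
$$
This element also lies in $K$, so it is zero. Therefore $K'=e(K)=cK$, which is
either $0$ or $K$.
\end{proof}

\begin{remark}
Both (D1) and (D2) remain true after extending scalars to $\bC$. The same proof
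with complex coefficients shows that the representations in Theorem \ref{main},
Conjecture \ref{conj} and Corollary \ref{ci} are absolutely irreducible.
\end{remark}

\end{document}
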